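\documentclass[prd,twocolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Self-force as a barrier to extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A near-extremal Reissner-Nordstr\"om black hole cannot be overcharged by a small body, but the known inequalities allow it to become exactly extremal. We show that this is impossible when the body is a point particle of large charge-to-mass ratio $q/m$ in radial free fall. Our analysis includes the coupling of electromagnetic and gravitational perturbations and is entirely analytical. The particle's radiation reaches the horizon ahead of the particle, and to leading order in $q/M$ and $m/q$ the final mass exceeds the final charge by at least $\frac{2}{9}q^4/(m^2M)$, whatever the particle's energy. When such particles are captured one after another, the surface gravity cannot be driven below $\frac{2}{9}q^3/(m^2M^2)$. The self-force therefore enforces a quantitative third law of black-hole mechanics, in a regime in which continuous matter violates it.
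\end{abstract}
\maketitle

\section{Introduction}

Cosmic censorship \cite{penrose} forbids a black hole to be carried beyond extremality, and the third law of black-hole mechanics \cite{bch} forbids it even to get there. Both principles can be tested by dropping charge into a Reissner-Nordstr\"om black hole of mass $M$ and charge $Q$ (we set $G=c=1$). Wald showed that an extremal hole repels every test particle that would overcharge it \cite{wald}. Hubeny found that a slightly subextremal hole does not \cite{hubeny}. The excess charge in her scenario is of second order in the particle's charge $q$, so the outcome depends on the self-force.

Zimmerman, Vega, Poisson, and Haas \cite{zvph} computed the electromagnetic self-force numerically for a sample of radial trajectories. They found no overcharging, and conjectured that the self-force acts as a cosmic censor. They took $q$ to be large compared with the particle's mass $m$, and left out the coupling to gravitational perturbations. Related evidence came from exact equilibrium configurations \cite{ist}. For Kerr black holes, Colleoni {\it et al.}\ found that the self-force prevents overspinning but appears to permit an extremal final state \cite{colleoni}.

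The conjecture was established at second order by Sorce and Wald \cite{sw}. Let $\sigma_0=(M^2-Q^2)^{1/2}$, and let $\sigma_f$ be the same quantity for the final state. Assuming the null energy condition and linear stability, they showed that absorbed matter satisfies
\begin{equation}
\sigma_f^2\geq(\sigma_0-q)^2
\label{eq:sw}
\end{equation}
up to third-order terms. Higher-order versions have since been given \cite{higher}. These results leave no margin. The right-hand side of Eq.~(\ref{eq:sw}) vanishes when $q=\sigma_0$, whatever the value of $m$.

The authors of Ref.~\cite{zvph} also argued, from Israel's version of the third law \cite{israel}, that a small body cannot bring a black hole to extremality. That argument is no longer available. Kehle and Unger have constructed regular charged matter that makes a black hole extremal in finite time \cite{ku}, as thin shells were known to do \cite{fh,tw}. The law survives for matter whose charge does not exceed its mass \cite{reall}, and for weakly coupled scalar fields \cite{schneider}. For strongly charged matter, the obstructions that have been proposed are quantum mechanical \cite{tw,hp}.

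In this paper we show that there is a classical obstruction when the charge arrives in the form of particles. For radial free fall we derive
\begin{equation}
\sigma_f\geq\sqrt{\sigma_0^2+2\alpha q^2}-q ,
\label{eq:main}
\end{equation}
where $\alpha q^2/M$ is the energy that the particle radiates into the horizon on its way in. We obtain $\alpha$ as a mode sum from the coupled Einstein-Maxwell equations. It depends only on $\gamma=q/m$, and we prove that
\begin{equation}
\liminf_{\gamma\to\infty}\,\alpha/\gamma^2\geq\tfrac29 .
\label{eq:alpha}
\end{equation}
In the regime considered in Ref.~\cite{zvph}, the final state is therefore separated from extremality by a gap,
\begin{equation}
M_f-Q_f\geq\Bigl[\frac29-o(1)\Bigr]\frac{q^4}{m^2M},
\label{eq:gap}
\end{equation}
where $q/M\to0$ is taken first and $\gamma\to\infty$ second. This exceeds the scale $q^2/M$ of Hubeny's violation by a factor of order $\gamma^2$. We also deduce that no sequence of such captures can lower the surface gravity below a positive floor. Thus {\it the self-force on a highly charged particle keeps a black hole away from extremality}.

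Some of the ingredients are familiar. Hubeny identified radiation damping as the dominant correction to the motion \cite{hubeny}, and Larmor's formula was used in Ref.~\cite{zvph} to estimate the energy radiated to infinity. What matters here is that this energy goes into the black hole, and that it arrives before the charge. The resulting floor is analogous to Thorne's limit on black-hole spin, which is set by photons captured from an accretion disk \cite{thorne}.

\section{Coupled perturbations and absorbed energy}

We adopt Hubeny's scaling. The particle comes from infinity with energy $E_0$, and
\begin{equation}
\sigma_0,\,q,\,m=O(\epsilon M),\qquad E_0-q=O(\epsilon^2M),
\label{eq:scaling}
\end{equation}
with $\gamma>1$ held fixed as $\epsilon\to0$. An initially extremal hole is allowed. No other energies of order $\epsilon M$ need be considered. A larger $E_0$ leaves $\sigma_f\gg\epsilon M$, and a smaller one gives a particle that is turned away already in the test-body approximation.

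At $\epsilon=0$ the background is extremal. In this section and in Sec.~IV we set $M=1$, so that
\begin{equation}
ds^2=f(-dt^2+dx^2)+r^2d\Omega^2,\qquad f=(1-1/r)^2,
\end{equation}
with $dx=dr/f$ and $A_t=-1/r$. The limiting world line $r=R(t)$ has $E_0=q$, which gives $u^t=\gamma/\sqrt f$ and
\begin{equation}
x=-vt,\qquad v=(1-\gamma^{-2})^{1/2}.
\end{equation}
The particle moves at constant speed in the tortoise coordinate. Its advanced time $w=t+x=(1-v)t$ diverges as it approaches the horizon, so everything that it radiates inward overtakes it.

The perturbation equations are those of Zerilli and Moncrief \cite{zm}; versions with sources appear in Refs.~\cite{ki,ist}. We derive a form in which the source is very simple. Let $a,b$ be indices on the $(t,r)$ plane, let $\Box$ be its wave operator, and write $r_a=\nabla_ar$ and $\varepsilon_{tr}=1$. A prime on $f$ or $H$ denotes $d/dr$. In the Regge-Wheeler gauge each multipole $\ell\geq1$ is
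\begin{align}
\delta g&=(h_{ab}\,dx^adx^b+r^2K\,d\Omega^2)P_\ell,\nonumber\\
\delta A&=\varepsilon_{ab}\nabla^b\phi\,dx^a\,P_\ell ,
\end{align}
with $h_{ab}$ traceless. This form solves the angular Maxwell equations and the tracefree angular Einstein equations. (For $\ell=1$ tracelessness is a gauge choice.)

Let $\mathsf r=r(1+\frac12KP_\ell)$ be the perturbed radius. Define a local charge $\mathsf Q=1+\delta Q\,P_\ell$ and a local mass $\varpi=1+\delta\varpi\,P_\ell$ by
\begin{equation}
F_{rt}=\mathsf Q/\mathsf r^2,\qquad
(\nabla\mathsf r)^2=1-2\varpi/\mathsf r+\mathsf Q^2/\mathsf r^2 .
\label{eq:varpi}
\end{equation}
We abbreviate $\lambda=\ell(\ell+1)$, $\hat q=(2\ell+1)q$, and $\hat m=(2\ell+1)m$, and let $\Theta=\Theta(x+vt)$ be the step function. The remaining Maxwell equations are
\begin{equation}
\delta Q=\lambda\phi+\hat q\,\Theta,\qquad r^2\Box\phi=\delta Q-K .
\label{eq:maxwell}
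\end{equation}
From the Einstein equations we take the mixed components, the trace-reversed $ab$ components contracted with $r^b$, and the trace of the $ab$ components:
\begin{subequations}
\label{eq:einstein}
\begin{align}
&\nabla^bh_{ab}=\nabla_aK-\frac{4}{r^2}\nabla_a\phi,\\
&\nabla_a(\delta\varpi-\hat q\Theta)=-\frac\lambda4\Bigl(h_{ab}r^b+Kr_a-\frac4r\nabla_a\phi\Bigr),\\
&\tfrac12\Box(rK)-\nabla^a(h_{ab}r^b)-\tfrac12rf''K-\frac{2\delta\varpi}{r^2}+\frac{4\delta Q}{r^3}\nonumber\\
&\qquad=\frac{\lambda K}{2r}-\frac{\hat m\,\delta(r-R)}{r\,u^t}.
\end{align}
\end{subequations}

In terms of $\zeta=rK-4\phi/r+4(\delta\varpi-\hat q\Theta)/\lambda$, the second of these reads
\begin{equation}
h_{ab}r^b=r\nabla_aK-\nabla_a\zeta+4\phi\,r_a/r^2 .
\label{eq:hr}
\end{equation}
Let $H=\lambda-2+6/r-4/r^2$. Inserting Eq.~(\ref{eq:hr}) into the linearized definition of $\varpi$ gives
\begin{equation}
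\tfrac12HK=r^a\nabla_a\zeta+\frac{\lambda\zeta}{2r}-\frac{4f\phi}{r^2}+\frac{2(r-1)}{r^2}\hat q\Theta .
\label{eq:K}
\end{equation}
Taking the divergence of Eq.~(\ref{eq:hr}) and using the other two Einstein equations gives
\begin{align}
\Box\zeta={}&H'K+\frac{\lambda\zeta}{r^2}+\frac{4(H-2\lambda)}{r^3}\phi\nonumber\\
&+\frac{4(r-2)}{r^3}\hat q\Theta-\frac{2\hat m\,\delta(r-R)}{r\,u^t}.
\label{eq:zeta}
\end{align}

Now let $k$ be either $\ell$ or $-\ell-1$, so that $\lambda=k(k+1)$, and define
\begin{equation}
\hat q\,\psi_k=\phi+\frac{r\zeta}{2D},\qquad D=(k-1)r+2 .
\end{equation}
We apply $\Box$, use Eqs.~(\ref{eq:maxwell}) and (\ref{eq:zeta}), and eliminate $r^a\nabla_a\zeta$ with Eq.~(\ref{eq:K}). Because $rH=D(k+2-2/r)$, the terms in $K$ cancel, and what remains is
\begin{align}
(-\partial_t^2+\partial_x^2-V)\psi_k={}&(k^2-1)B^2\,\Theta(x+vt)\nonumber\\
&-\gamma^{-2}B\,\delta(x+vt),
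\label{eq:master}
\end{align}
where $B=\sqrt f/D$ and
\begin{equation}
V=\frac{f}{rD}\Bigl[k(k^2-1)+2f'-\frac{4(k-1)f}{D}\Bigr].
\label{eq:V}
\end{equation}
The mode $k=1$ is pure gauge, and the physical modes are the integers with $|k|\geq2$. For these the last two terms in the bracket sum to at most $1$ in magnitude, so $V>0$.

As a check, set $v=0$. For $k\geq2$, Eq.~(\ref{eq:master}) is then solved by
\begin{equation}
\psi_k=\frac{r}{kD}\biggl[\Bigl(\frac{R-1}{r-1}\Bigr)^k-1\biggr]\Theta(r-R),
\end{equation}
which is what one obtains by linearizing the two-center Majumdar-Papapetrou solution.

At infinity, $\phi$ is the electromagnetic amplitude and $2\zeta/H$ is the Zerilli-Moncrief function. For $\ell\geq2$ the standard flux formulas \cite{mp} give a power $\lambda[\dot\phi^2+\frac14\dot\zeta^2/(\lambda-2)]/(2\ell+1)$. Expressed in terms of $\psi_k$, with the dipole included, the total is
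\begin{equation}
\frac{dE}{dt}=q^2\sum_{|k|\geq2}|k|(k^2-1)\,\dot\psi_k^2 .
\label{eq:flux}
\end{equation}
The same quadratic form gives the flux through the horizon. Indeed, for a source-free wave packet sent in from infinity, the absorbed energy is the incident energy minus the reflected energy \cite{hw,sw}. Each $\psi_k$ conserves its own one-dimensional energy. Such packets also produce a dense set of horizon signals, since the transmission coefficient does not vanish at nonzero frequency.

Let $\nu=\omega/v$. By Eq.~(\ref{eq:master}), the Fourier transform $\chi=\int\dot\psi_ke^{i\omega t}dt$ satisfies
\begin{equation}
\partial_x^2\chi+(\omega^2-V)\chi=\Bigl[(k^2-1)B^2+\frac{i\nu B}{\gamma^2}\Bigr]e^{-i\nu x}.
\end{equation}
Let $U$ be the homogeneous solution that is purely outgoing as $x\to\infty$ and contains $e^{i\omega x}$ with unit coefficient as $x\to-\infty$. The retarded solution approaches $\mathcal A_ke^{-i\omega x}$ at the horizon, with
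\begin{equation}
\mathcal A_k=\frac1{2i\omega}\int\Bigl[(k^2-1)B^2+\frac{i\nu B}{\gamma^2}\Bigr]Ue^{-i\nu x}dx .
\label{eq:amp}
\end{equation}
By Parseval's theorem, and with $M$ restored, the absorbed energy is $\alpha q^2/M$, where
\begin{equation}
\alpha=\frac1\pi\sum_{|k|\geq2}|k|(k^2-1)\int_0^\infty|\mathcal A_k|^2d\omega .
\label{eq:sum}
\end{equation}

\section{Constraint on captured trajectories}

We now derive Eq.~(\ref{eq:main}), under two assumptions.

(i) In any fixed bounded region that excludes the particle, the solution can be expanded through second order in $\epsilon$ about the extremal background. Near the horizon, the first-order term is the retarded field of Sec.~II. In the distant past the hole is unperturbed and has mass $M$.

(ii) Capture produces a black hole in the usual sense \cite{he}. Trapped surfaces lie inside the event horizon, the horizon area does not decrease, and the spacetime settles to a Reissner-Nordstr\"om solution of charge $Q_f=Q+q$.

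The second assumption is the censorship statement, whose only known threat at this order is removed by Eq.~(\ref{eq:sw}). Our task is to determine how far from extremality the resulting black hole must be. We need not follow the particle across the horizon, and we never need to regularize its field.

Fix an interval $w_0\leq w\leq w_1$ of advanced time. Throughout this interval the particle stays a finite coordinate distance outside the horizon as $\epsilon\to0$. Consider an outgoing null hypersurface within $O(\epsilon)$ of the background horizon. Let $l=\partial/\partial w$ be its generator, $\theta$ its expansion, and $\varsigma_{AB}$ its shear. We choose the areal radius of its initial cross section to be $r=M+s$, with $s\geq0$ of order $\epsilon M$.

The charge-corrected Hawking mass $\mathcal M$ of a cross section is defined by
\begin{equation}
1-\frac{2\mathcal M}{r}+\frac{Q^2}{r^2}=-\frac{r^2}{2}\langle\theta\,\theta_{\rm in}\rangle .
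\label{eq:hawking}
\end{equation}
The brackets denote an area average, and $\theta_{\rm in}=-2/M+O(\epsilon)$ is the ingoing expansion. Since $\mathcal M=M+O(\epsilon^2)$, the left-hand side is $O(\epsilon^2)$, and so $\langle\theta\rangle$ has no first-order part.

A displacement $\delta r$ of the cross section along ingoing null rays changes $\theta$, at leading order, by
\begin{equation}
\delta\theta=-\Delta\,\delta r/M^2 ,
\label{eq:deform}
\end{equation}
where $\Delta$ is the Laplacian on the unit sphere. There is no undifferentiated term because the background horizon is degenerate. We may therefore remove the nonspherical first-order part of $\theta$, and begin with $\theta=O(\epsilon^2)$.

The inaffinity of $l$, the shear, and the tangential field $F_{lA}$ are all $O(\epsilon)$. Raychaudhuri's equation then reads
\begin{equation}
\partial_w\theta=-\varsigma_{AB}\varsigma^{AB}-2F_{lA}F_l{}^A+O(\epsilon^3).
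\end{equation}
Thus $\theta$ remains $O(\epsilon^2)$, and $r=M+s+O(\epsilon^2)$ throughout the interval. The right-hand side of Eq.~(\ref{eq:hawking}) equals $M\langle\theta\rangle+O(\epsilon^3)$. Differentiating that equation gives
\begin{equation}
\frac{d\mathcal M}{dw}=\frac1{8\pi}\oint\bigl(\varsigma_{AB}\varsigma^{AB}+2F_{lA}F_l{}^A\bigr)dA+O(\epsilon^3).
\end{equation}
This is the usual horizon flux \cite{hh,sw}, which we expressed as Eq.~(\ref{eq:flux}).

We let $\epsilon\to0$, and afterwards $w_0\to-\infty$ and $w_1\to\infty$. On the final cross section $\mathcal M=M+\alpha q^2/M+o(\epsilon^2)$, and Eq.~(\ref{eq:hawking}) becomes
\begin{equation}
M^3\langle\theta\rangle=s^2-\sigma_H^2+o(\epsilon^2),\qquad
\sigma_H^2=\sigma_0^2+2\alpha q^2 .
\end{equation}
If $s$ is any fixed fraction of $\sigma_H$ smaller than one, this average is negative. By Eq.~(\ref{eq:deform}), a further displacement of order $\epsilon^2$ makes $\theta$ equal to its average at leading order. Both expansions are then negative. Hence {\it trapped surfaces of radius $M+\sigma_H-o(\epsilon)$ form before the particle arrives}. This conclusion uses only assumption (i).

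By assumption (ii), these surfaces lie inside the event horizon. Follow the ingoing null rays through one of them backward until they meet the horizon. The area element grows along the way, because $\theta_{\rm in}<0$. The horizon therefore has a cross section of larger area than the trapped surface, and the area theorem gives
\begin{equation}
M_f+\sigma_f\geq M+\sigma_H-o(\epsilon).
\end{equation}
Since $M_f=M+q+O(\epsilon^2)$, this is Eq.~(\ref{eq:main}), with an error $o(\epsilon M)$.

At this order $M_f-Q_f=\sigma_f^2/2M$. Whenever $\alpha>\frac12$ we obtain
\begin{equation}
M_f-Q_f\geq\frac{q^2}{2M}\bigl(\sqrt{2\alpha}-1\bigr)^2
\label{eq:gap2}
\end{equation}
for every $\sigma_0$ and $E_0$. Together with Eq.~(\ref{eq:alpha}), which we prove in Sec.~IV, this yields Eq.~(\ref{eq:gap}).

The result can also be read as a condition on the particle's energy. Hubeny's parameters are defined by $Q/M=1-2\epsilon^2$, $q/M=a\epsilon$, $E_0/M=a\epsilon-2b\epsilon^2$, and $m/M=c\epsilon$. Because $M_f\leq M+E_0$, we have $\sigma_f^2\leq4(1-b)\epsilon^2M^2$. For $\alpha>\frac12$, capture therefore requires
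\begin{equation}
b\leq1-\tfrac14\bigl(\sqrt{4+2\alpha a^2}-a\bigr)^2 .
\end{equation}
For $c\to0$ this gives $b\lesssim-a^4/9c^2$, far below the overcharging window $1<b<a$.

It is not enough to retain the horizon flux in the second-order identity of Ref.~\cite{sw}. Doing so would add $2\alpha q^2$ to the right-hand side of Eq.~(\ref{eq:sw}), and the result would exceed $(\sigma_H-q)^2$ by $2q(\sigma_H-\sigma_0)$. This difference is of third order in $q$ at fixed $\sigma_0$, but it is of second order under the scaling of Eq.~(\ref{eq:scaling}). It arises because the radiation lowers the horizon's electrostatic potential before the charge arrives.

\section{Large charge-to-mass ratio}

To prove Eq.~(\ref{eq:alpha}) we take $\gamma\to\infty$ in Eq.~(\ref{eq:amp}) with
\begin{equation}
|k|/\gamma\to\bar k>0,\qquad\omega=\gamma^2\bar\omega,\qquad\bar\omega>0 .
\end{equation}
Let $y=1/r\in(0,1)$ and $h=y^2(1-y)^2$, so that $dy=-h\,dx$. Since $D=kr[1+(2y-1)/k]$, we have
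\begin{equation}
V=k^2h\,[1+O(1/k)],\qquad B=\frac{\sqrt h}{k}\,[1+O(1/k)].
\end{equation}
The corrections are smooth functions of $y$, and are bounded as indicated together with their derivatives on $[0,1]$.

It follows that $V/\omega^2=O(\gamma^{-2})$ uniformly in $x$, and that the derivatives of this ratio have integrals of the same order. Let $p=(\omega^2-V)^{1/2}$. The error bound for the Liouville-Green approximation \cite{olver} gives, uniformly in $x$ and up to a constant phase,
\begin{equation}
U=e^{i\int p\,dx}\,[1+O(\gamma^{-2})],\qquad\partial_xU=O(\gamma^2).
\end{equation}

The second term in Eq.~(\ref{eq:amp}) converges only conditionally, so we treat it first. The equation for $U$ implies
\begin{equation}
\partial_x\bigl[(\partial_xU+i\nu U)e^{-i\nu x}\bigr]=(\nu^2/\gamma^2+V)\,Ue^{-i\nu x}.
\end{equation}
Since $B$ vanishes at both ends, an integration by parts gives
\begin{align}
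\int BUe^{-i\nu x}dx=-\int&\partial_x\Bigl(\frac{B}{\nu^2/\gamma^2+V}\Bigr)\nonumber\\
&\times(\partial_xU+i\nu U)e^{-i\nu x}dx .
\end{align}
The fraction has total variation $O(\gamma^{-3})$, and the factor that follows it is $O(\gamma^2)$. Since $\nu/\gamma^2=O(1)$, this term contributes only $O(\gamma^{-1})$ to $2\omega\mathcal A_k$.

In the first term, $(k^2-1)B^2dx$ tends to $|dy|$ and is bounded by $3|dy|$. For the phase we use $\nu-\omega\to\bar\omega/2$ and $\int V dx\simeq-k^2y$. Up to a constant,
\begin{equation}
\int(p-\nu)\,dx\to\bar\omega\,\xi(y)+zy,
\end{equation}
where $\xi=-x/2$ and $z=\bar k^2/2\bar\omega$. Dominated convergence then gives, for either sign of $k$,
\begin{equation}
2\omega|\mathcal A_k|\to|J|,\qquad J=\int_0^1e^{i(\bar\omega\xi+zy)}dy .
\end{equation}

Every term of Eq.~(\ref{eq:sum}) is nonnegative. We write the sum over $k$ as the integral of a step function of $\bar k$ and apply Fatou's lemma. Counting both signs of $k$, and using $\bar k^3d\bar k=2\bar\omega^2z\,dz$, we find
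\begin{equation}
\liminf_{\gamma\to\infty}\frac{\alpha}{\gamma^2}\geq\frac I\pi,\qquad
I=\int_0^\infty\!d\bar\omega\int_0^\infty\!z\,|J|^2dz .
\end{equation}

The integral $I$ can be evaluated exactly. We write $|J|^2$ as a double integral over the points $y\pm\eta/2$, and let $\delta\xi$ be the difference between the corresponding values of $\xi$. Integrating over $\bar\omega$ and $z$ gives
\begin{equation}
I={\rm Im}\iint\frac{dy\,d\eta}{(\delta\xi+i0)(\eta+i0)^2}
={\rm Im}\iint\frac{G\,dy\,d\eta}{(\eta+i0)^3}.
\end{equation}
Here $G=\eta/\delta\xi$ is smooth and positive, because $d\xi/dy=1/2h>0$. With primes now denoting $d/dy$,
\begin{equation}
G=\frac1{\xi'}-\frac{\xi'''}{24\,\xi'^2}\,\eta^2+O(\eta^4).
\end{equation}
Since ${\rm Im}\,(\eta+i0)^{-3}=-\frac\pi2\,d^2\delta(\eta)/d\eta^2$, we obtain
\begin{equation}
I=\frac\pi{24}\int_0^1\frac{\xi'''}{\xi'^2}\,dy
=\frac\pi{24}\int_0^1\Bigl(\frac{4h'^2}{h}-2h''\Bigr)dy=\frac{2\pi}9 .
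\end{equation}
The last step uses $h'^2/h=4(1-2y)^2$ and $h'(0)=h'(1)=0$.

The exchange of integrations is justified by inserting into $J$ a smooth cutoff at a distance $y_0$ from each endpoint. The same calculation then shows that the difference between two such cutoffs has squared norm $O(y_0)$, because $1/\xi'$ vanishes quadratically at the endpoints. The cutoff can therefore be removed. This proves Eq.~(\ref{eq:alpha}).

The coefficient has an independent check. The particle's proper acceleration is $\mathsf a=\gamma/r^2$, and $-u_t\,d\tau=|dr|/v$. For $v\to1$, Larmor's formula gives
\begin{equation}
\tfrac23q^2\!\int\mathsf a^2(-u_t)\,d\tau=\tfrac23q^2\gamma^2\!\int_1^\infty\frac{dr}{r^4}=\tfrac29q^2\gamma^2 .
\label{eq:larmor}
\end{equation}
So the horizon receives at least the whole Larmor energy, even when the gravitational coupling is included. We expect equality in Eq.~(\ref{eq:alpha}), but we have proved only the lower bound, which is the direction we need.

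\section{Third law of black-hole mechanics}

Suppose now that identical particles with $\alpha>\frac12$ are dropped in radially, one at a time, and that the hole settles after each capture. Their energies and directions are arbitrary. By Eq.~(\ref{eq:main}), successive values of $\sigma$ satisfy
\begin{equation}
\sigma_{n+1}\geq T(\sigma_n)-o(q),\qquad T(\sigma)=\sqrt{\sigma^2+2\alpha q^2}-q .
\end{equation}
The function $T$ is increasing, $T(\sigma)-\sigma$ is decreasing, and the unique fixed point is
\begin{equation}
\sigma_*=(\alpha-\tfrac12)\,q .
\end{equation}

The error terms do not accumulate. Fix $0<\beta<1$. The area theorem shows that one capture lowers $r_+-Q$ by at most $q$, where $r_+$ is the horizon radius. It is therefore enough to consider $\sigma_n=O(q)$. For $\sigma_n\leq\beta\sigma_*$, the difference $T(\sigma_n)-\sigma_n$ exceeds a fixed positive multiple of $q$, so $\sigma_{n+1}>\sigma_n$ when $q/M$ is small enough. For $\sigma_n\geq\beta\sigma_*$, monotonicity gives $\sigma_{n+1}\geq T(\beta\sigma_*)-o(q)>\beta\sigma_*$. Particles that are scattered can only increase the area at fixed charge. Hence $\sigma_n\geq\min(\sigma_0,\beta\sigma_*)$ for every $n$.

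The surface gravity is $\kappa=\sigma/r_+^2$. For large $\gamma$, we conclude that {\it no number of captures can lower the surface gravity below}
\begin{equation}
\kappa_*=\frac29\,\frac{q^3}{m^2M^2},
\label{eq:floor}
\end{equation}
{\it and a hole that starts below this value is heated by each capture}. Both statements hold to leading order, with $M$ the current mass. The length $\kappa_*M^2$ is about $1300$~km for electrons and $38$~cm for protons. These numbers are relevant to holes that are much larger than this length, and large enough for quantum effects to be ignored.

There is no conflict with the counterexamples of Refs.~\cite{ku,fh,tw}. They use spherical distributions of continuous matter, which do not radiate. Correspondingly, $\kappa_*$ vanishes when $q\to0$ at fixed $q/m$. The requirement that the particles arrive separately also matters. If $N$ of them fall together and radiate incoherently, $\sigma_H$ grows as $\sqrt N$ while the added charge grows as $N$, and the bound is lost when $N\gtrsim\gamma^2$.

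We expect the mechanism to operate for other orbits and for rotating holes. The following argument rests on geometrical optics, and is not covered by the proof of Sec.~IV.

Let a particle with $qQ>0$ and $\gamma\gg1$ fall close to an ingoing principal null ray of a near-extremal Kerr-Newman hole of angular momentum $\mathcal J$. The curvature is invariant under boosts along this ray. In the particle's frame the curvature radius therefore remains of order $M$, while the acceleration length is $M/\gamma$. The emission is then that of flat spacetime, and it is beamed into the horizon. For a nonrotating hole, an orbital angular momentum $L=O(mM)$ multiplies $\mathsf a^2$ by $1+L^2/m^2r^2$, so radial infall radiates the least.

For a rotating hole, consider infall along the ray at polar angle $\vartheta$, and let $j=(\mathcal J/M^2)\cos\vartheta$. We replace $-u_t$ in Larmor's formula by the energy conjugate to the horizon generator, and apply the first law and the area theorem. This gives Eq.~(\ref{eq:main}) again, with $\sigma^2=M^2-Q^2-\mathcal J^2/M^2$ and with the replacements
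\begin{align}
2\alpha q^2&\to\frac{4q^4Q^2}{3m^2M^2}(1+j^2)\int_1^\infty\frac{(\rho^2-j^2)^2}{(\rho^2+j^2)^4}\,d\rho,\nonumber\\
-q&\to-\frac{qQ}{M}\,\frac{1-j^2}{1+j^2}.
\end{align}
A gap of order $q^4/(m^2M)$ is thus indicated for every fixed $Q/M>0$.

\section{Conclusion}

We have reduced the coupled electromagnetic and gravitational radiation in Hubeny's scenario to a single family of wave equations, and bounded the energy that it delivers to the horizon. This strengthens the censorship of Refs.~\cite{zvph,sw} to a strict gap, Eq.~(\ref{eq:gap}), and to a floor on the surface gravity, Eq.~(\ref{eq:floor}). The results hold for radial free fall, under the two assumptions of Sec.~III, in the limit of small $q/M$ and for all sufficiently large $q/m$. We have not determined the value of $q/m$ at which $\alpha$ first exceeds $\frac12$. That requires a numerical evaluation of Eq.~(\ref{eq:sum}).

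\end{document}
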